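\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\title{Rainbow topes and rainbow arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, from any $n$ topes of a simple oriented matroid with $n$ elements, one can take one sign each, on distinct elements, so that these signs form a tope. Cho, Lee and Meunier proved this when the oriented matroid is uniform and the topes agree on some element. Our result is a special case of a sharp bound which holds for every family of sign vectors, and the proof gives a polynomial-time algorithm. As an application, we prove the rainbow arborescence conjecture asymptotically for all digraphs with maximum in-degree two.
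\end{abstract}

\section{Introduction}\label{intro}

Let $E$ be a set of $n$ elements, and let $x^1,\ldots,x^m\in\{+,-\}^E$ be sign vectors, not necessarily distinct, whose indices we regard as colours. A sign vector $x$ is \emph{rainbow} if its signs can be taken from different colours, that is, if there is an injection $\phi:E\to\{1,\ldots,m\}$ with $x_e=x^{\phi(e)}_e$ for each $e\in E$. Suppose that $x^1,\ldots,x^m$ all belong to some family $\cT$. How large must $m$ be to force $\cT$ to have a rainbow member? Certainly we need $m\geq n$.

The main case of interest is when $\cT$ is the set of topes of an oriented matroid. The model example is the set of sign vectors of the regions of a central hyperplane arrangement. The corresponding question for positive circuits is the subject of the colourful Carath\'eodory theorem of B\'ar\'any~\cite{Bar}, which Holmsen~\cite{Hol} extended to oriented matroids. For topes, Cho, Lee and Meunier~\cite{CLM} used a topological argument to show that $m=n$ is enough if the oriented matroid is uniform and $x^1,\ldots,x^n$ agree on some element. They also found other sufficient conditions, and raised the problem of removing such hypotheses. A theorem of B\'erczi, Kir\'aly, Yamaguchi and Yokoi~\cite{BKYY} on distinct representatives for intervals of a cycle gives the same conclusion for the oriented matroid of $n$ points in convex position in the plane.

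To our knowledge, the general problem has remained open. We solve it here. Recall that an oriented matroid is \emph{simple} if it has no loops and no parallel or antiparallel elements.

\begin{theorem}\label{topes}
For any $n$ topes of a simple oriented matroid with $n$ elements, there is a rainbow tope.
\end{theorem}

For example, given $n$ distinct points in $\mathbb{R}^d$ and $n$ open halfspaces, each halfspace can be given its own point so that a single open halfspace classifies every point in the same way as its owner does. Likewise, any $n$ acyclic orientations of a simple graph with $n$ edges yield a rainbow acyclic orientation, and any $n$ strongly connected orientations of a $3$-edge-connected graph with $n$ edges yield a rainbow strongly connected orientation.

We use only one property of topes. Say that $z$ lies \emph{between} $x$ and $y$ if $z_e\in\{x_e,y_e\}$ for each $e\in E$. The \emph{gap} of $\cT$ is the least integer $p\geq 1$ such that, whenever two members of $\cT$ differ on more than $p$ elements, a third member lies between them. The families with gap $1$ are known as well-graded families~\cite{DF}, and are the isometric subsets of the hypercube.

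\begin{theorem}\label{gap}
Let $|E|=n$ and let $\cT\subseteq\{+,-\}^E$ be a non-empty family with gap at most $p$. Then, for any $n+p-1$ members of $\cT$, there is a rainbow member of $\cT$.
\end{theorem}

This bound is best possible for all $n\geq p\geq 1$, and a rainbow member can be found in polynomial time (see Section~\ref{sec-sharp}).

Our application concerns rainbow spanning trees in digraphs. A \emph{spanning arborescence} is a spanning tree directed away from one vertex, its \emph{root}. Given a list of spanning arborescences, a set of arcs is \emph{rainbow} if its arcs can be taken from different entries of the list. The rainbow arborescence conjecture~\cite{BKYY}, a relative of the Ryser--Brualdi--Stein conjecture, says that any $n-1$ spanning arborescences on the same $n$ vertices yield a rainbow spanning arborescence. B\'erczi, Kir\'aly, Yamaguchi and Yokoi~\cite{BKYY} proved this in several cases, most notably when the underlying graph is a cycle, and showed that about $2n$ arborescences always suffice. We obtain an asymptotically optimal bound for every digraph in which few arcs enter vertices of in-degree more than two.

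\begin{theorem}\label{arb}
Let $G$ be an $n$-vertex digraph in which exactly $b$ arcs enter vertices of in-degree at least $3$, and let $N=n+b$. Then any list of at least $N+4\sqrt{N}$ spanning arborescences of $G$ yields a rainbow spanning arborescence.
\end{theorem}

In particular, $n+4\sqrt n$ arborescences suffice if $G$ has maximum in-degree two. Theorem~\ref{arb} does not settle the conjecture, and for cycles it is weaker than the exact result of~\cite{BKYY}.

Our strategy has a parallel in the work of Balogh, Liu and Montgomery~\cite{BLM} on rainbow spanning trees in properly coloured complete graphs. They group colours into `rich' classes, each of which can stand in for a single plentiful colour, and then find rainbow trees with a min--max criterion. We also group colours into rich classes, and our criterion is Hall's theorem. The new point is that the classes are produced by the failure of the criterion. We show (in Lemma~\ref{lem-find}) that, if no member of $\cT$ is rainbow, then some class containing different vectors has more colours than there are elements on which it disagrees. We then show (in Lemma~\ref{lem-merge}) that such a class can imitate many copies of a single member of $\cT$, which reduces the number of different vectors.

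\medskip

\noindent\textbf{Organisation:} Section~\ref{sec-pre} states a slightly stronger form of Theorem~\ref{gap}, and reduces it, along with Theorems~\ref{topes} and~\ref{gap}, to Lemmas~\ref{lem-find} and~\ref{lem-merge}. Sections~\ref{sec-find} and~\ref{sec-merge} prove these two lemmas, and Section~\ref{sec-arb} proves Theorem~\ref{arb}. Section~\ref{sec-sharp} contains the extremal examples and the algorithm.

\section{Preliminaries}\label{sec-pre}

\noindent\textbf{Notation.} For $x,y\in\{+,-\}^E$, we write $\dist(x,y)$ for the number of elements on which $x$ and $y$ differ. A \emph{partial sign vector} is a member of $\{+,-,0\}^E$, and a \emph{completion} of it is obtained by replacing each zero by $+$ or $-$. The restriction of $x$ to $D\subseteq E$ is $x|_D$. Given partial sign vectors $(x^c)_{c\in C}$, a colour $c$ \emph{agrees} with $x\in\{+,-\}^E$ at $e$ if $x^c_e=x_e$. As before, $x$ is rainbow if the elements $e\in E$ can be given distinct colours which agree with $x$ at $e$.

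\medskip

We need two known results. The first is Hall's theorem~\cite{Hall}.

\begin{theorem}\label{hall}
A bipartite graph with vertex classes $B$ and $U$ has a matching covering $B$ if and only if every $Z\subseteq B$ has at least $|Z|$ neighbours in $U$.\hfill\qed
\end{theorem}

The second is a standard property of topes (see~\cite[Section~4.2]{OM}).

\begin{theorem}\label{tope-graph}
Any two topes $x$ and $y$ of a simple oriented matroid are joined by a sequence of $\dist(x,y)+1$ topes in which consecutive topes differ on exactly one element.\hfill\qed
\end{theorem}

Every tope in such a sequence lies between $x$ and $y$, so the set of topes has gap $1$. Thus Theorem~\ref{topes} follows from Theorem~\ref{gap}. By passing to the simplification, we also see that the topes of a loopless oriented matroid have gap at most the size $p$ of its largest parallel class, so that $n+p-1$ topes suffice in this case.

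An arborescence has no arc entering its root. For Theorem~\ref{arb}, we therefore allow our vectors to have a few zeros. A reader interested only in Theorem~\ref{topes} may take $p=1$ below, when no zeros are allowed.

\begin{defn}\label{system}
Let $p\geq 1$ be an integer. A \emph{$p$-system} on $E$ consists of a non-empty family $\cT\subseteq\{+,-\}^E$ with gap at most $p$, and partial sign vectors $(x^c)_{c\in C}$ on $E$, such that
\begin{itemize}
\item[(a)] each $x^c$ has at most one zero, and all of its completions lie in $\cT$,
\item[(b)] for each $e\in E$, fewer than $p$ colours $c$ have $x^c_e=0$, and
\item[(c)] $|C|\geq |E|+p-1$.
\end{itemize}
\end{defn}

The following theorem contains Theorem~\ref{gap}.

\begin{theorem}\label{main}
In every $p$-system, the family $\cT$ has a rainbow member.
\end{theorem}

The colours are grouped as follows.

\begin{defn}
A \emph{type} is a maximal set of colours with the same vector, and a \emph{class} is a union of one or more types. For a class $S$, let $D(S)$ be the set of elements $e$ for which both $+$ and $-$ appear among the entries $x^c_e$, $c\in S$. We say $S$ is \emph{rich} if $|S|\geq |D(S)|+p$.
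\end{defn}

Our first lemma finds a rich class whenever there is no rainbow member.

\begin{lemma}\label{lem-find}
In any $p$-system with $E\neq\emptyset$ and $|C|=|E|+p-1$, either

(i) $\cT$ has a rainbow member, or

(ii) there is a rich class containing at least two types.
\end{lemma}

Our second lemma says that a rich class $S$ can do anything that $|S|$ copies of a suitable vector $y$ can do.

\begin{lemma}\label{lem-merge}
Let $S$ be a rich class in a $p$-system, and suppose that Theorem~\ref{main} holds for all $p$-systems on $D(S)$. Then there is some $y\in\cT$ with the following property. For every $B\subseteq E$ with $|B|\leq |S|$, there is an injection $\psi:B\to S$ with $x^{\psi(e)}_e=y_e$ for each $e\in B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $|E|$ and, for fixed $|E|$, on the number of types. The theorem is trivial if $E=\emptyset$, so suppose $E\neq\emptyset$. Discarding colours does not increase the number of types, so we may assume that $|C|=|E|+p-1$.

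By Lemma~\ref{lem-find}, we may assume there is a rich class $S$ containing at least two types. As
\[
|D(S)|\leq |S|-p\leq |C|-p=|E|-1,
\]
the induction hypothesis allows us to apply Lemma~\ref{lem-merge}. Let $y\in\cT$ be the vector it gives, and replace $x^c$ by $y$ for every $c\in S$. The result is a $p$-system on $E$, with the same family $\cT$ and with fewer types. By induction, some $x\in\cT$ is rainbow in the new system. Let $\phi:E\to C$ be an injection witnessing this.

Let $B=\phi^{-1}(S)$. Then $|B|\leq|S|$ and $x|_B=y|_B$. Take the injection $\psi:B\to S$ from Lemma~\ref{lem-merge}. Using $\psi$ on $B$ and $\phi$ on $E\setminus B$ shows that $x$ is rainbow in the original system.
\end{proof}

\section{Finding a rich class}\label{sec-find}

For a class $S$ and $x\in\cT$, let $A(S,x)$ be the set of elements at which some colour in $S$ agrees with $x$. Say that $S$ \emph{blocks} $x$ if
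\[
|S|\geq |A(S,x)|+p.
\]
Since there are only two signs, $D(S)\subseteq A(S,x)$ for every $x$. Hence any class which blocks a vector is rich. We first show that blocking is the only way in which a vector can fail to be rainbow.

\begin{prop}\label{blocked}
In any $p$-system, every $x\in\cT$ which is not rainbow is blocked by some class.
\end{prop}

\begin{proof}
Join $e\in E$ to $c\in C$ if $c$ agrees with $x$ at $e$. By Theorem~\ref{hall}, some $Z\subseteq E$ has at most $|Z|-1$ neighbours. Let $S$ be the set of colours with no neighbour in $Z$. Then
\[
|S|\geq (|E|+p-1)-(|Z|-1)=|E\setminus Z|+p.
\]
In particular, $S$ is non-empty. Colours of the same type have the same neighbours, so $S$ is a class. As $A(S,x)\subseteq E\setminus Z$, it blocks $x$.
\end{proof}

Next, we show that two types which block nearby vectors can be combined.

\begin{prop}\label{combine}
Let $x,x'\in\cT$ satisfy $\dist(x,x')\leq p$. If $S$ and $S'$ are different types which block $x$ and $x'$ respectively, then $S\cup S'$ is rich.
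\end{prop}

\begin{proof}
Let $e\in D(S\cup S')$. Then one of the two types has $+$ at $e$ and the other has $-$. If $x_e=x'_e$, then one of them has this common sign, so $e\in A(S,x)\cup A(S',x')$. Therefore, as $S$ and $S'$ are disjoint,
\begin{align*}
|D(S\cup S')|&\leq |A(S,x)|+|A(S',x')|+\dist(x,x')\\
&\leq (|S|-p)+(|S'|-p)+p=|S\cup S'|-p.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-find}]
Suppose that neither \emph{(i)} nor \emph{(ii)} holds. By Proposition~\ref{blocked}, every member of $\cT$ is blocked by a class. Such a class is rich, and so it is a single type.

Take any $x\in\cT$, and let $S$ be a type which blocks $x$. Let $y$ be the vector of $S$. As $|S|\geq p$, part~(b) of Definition~\ref{system} shows that $y$ has no zero, and hence $y\in\cT$ by part~(a). The type $S$ does not block $y$, since $A(S,y)=E$ and $|S|\leq |C|<|E|+p$.

There is a sequence $x=z^0,z^1,\ldots,z^\ell=y$ of distinct members of $\cT$, with $\ell\leq|E|$, in which consecutive members are at distance at most $p$. Indeed, start with the sequence $x,y$ and, while two consecutive members are at distance more than $p$, insert a third member lying between them. Throughout, consecutive distances are positive and sum to $\dist(x,y)$, so this process stops with such a sequence.

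Choose $j$ so that $S$ blocks $z^j$ but not $z^{j+1}$. Then $z^{j+1}$ is blocked by a type $S'\neq S$. By Proposition~\ref{combine}, $S\cup S'$ is a rich class containing two types, a contradiction.
\end{proof}

\section{Merging a rich class}\label{sec-merge}

The vectors in a class $S$ conflict only on $D(S)$. We choose $y$ by solving the rainbow problem on $D(S)$ with the colours in $S$. Away from $D(S)$, these colours are interchangeable, apart from their zeros.

\begin{proof}[Proof of Lemma~\ref{lem-merge}]
Let $D=D(S)$, and consider $e\in E\setminus D$. As $|S|\geq p$, part~(b) of Definition~\ref{system} shows that some $c\in S$ has $x^c_e\neq 0$. All such colours have the same sign at $e$, which we call $\sigma_e$. Let
\[
\cT'=\{z|_D:\ z\in\cT\text{ and }z_e=\sigma_e\text{ for each }e\in E\setminus D\}.
\]

We claim that $\cT'$ and $(x^c|_D)_{c\in S}$ form a $p$-system on $D$. If two members of $\cT$ equal $\sigma$ outside $D$, then so does any vector between them, so $\cT'$ has gap at most $p$. For $c\in S$, any completion of $x^c|_D$, extended by $\sigma$, is a completion of $x^c$, and so lies in $\cT$. This proves~(a), and shows that $\cT'$ is non-empty. Part~(b) is inherited, and~(c) holds as $S$ is rich.

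By assumption, $\cT'$ has a rainbow member. That is, there are $y\in\cT$ and an injection $\phi:D\to S$ such that $y$ equals $\sigma$ outside $D$, and $x^{\phi(e)}_e=y_e$ for each $e\in D$.

Now let $B\subseteq E$ satisfy $|B|\leq|S|$, and let $U=S\setminus\phi(B\cap D)$. Note that
\[
|U|\geq|B\setminus D|\qquad\text{and}\qquad |U|\geq |S|-|D|\geq p.
\]
Join $e\in B\setminus D$ to $c\in U$ if $x^c_e\neq 0$, which means that $x^c_e=\sigma_e=y_e$. By~(b), each element of $B\setminus D$ has a neighbour. By~(a), any set of two or more elements of $B\setminus D$ has all of $U$ as its neighbourhood. Thus, by Theorem~\ref{hall}, there is a matching from $B\setminus D$ into $U$. Together with $\phi|_{B\cap D}$, it gives the required injection $\psi$.
\end{proof}

\section{Rainbow arborescences}\label{sec-arb}

We will encode arborescences by sign vectors. At most vertices of in-degree two, a single sign will record which arc is used. The following proposition will bound the gap of the resulting family. Arguments of this kind, which change an arborescence one arc at a time, are known (see Ito et al.~\cite{Ito}).

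Call a set of arcs of $G$ a \emph{selection} if it has at most one arc entering each vertex, and say a selection is \emph{rooted} if it contains a spanning arborescence. Two selections \emph{differ at $v$} if their sets of arcs entering $v$ are different.

\begin{prop}\label{switch}
Let $X$ and $Y$ be different rooted selections. Then there is a vertex $v$ at which they differ, such that changing $X$ to agree with $Y$ at $v$ gives a rooted selection.
\end{prop}

\begin{proof}
Fix a spanning arborescence $T_Y\subseteq Y$, with root $s$. The \emph{depth} of a vertex is its distance from $s$ in $T_Y$. Choose a spanning arborescence $T_X\subseteq X$ whose root $r$ has the least possible depth. If $X$ and $Y$ differ at $r$, then we can take $v=r$, as $T_X$ survives the change. So suppose that they agree at $r$.

If $r\neq s$, then the arc $ur$ of $T_Y$ entering $r$ lies in $X$. Adding $ur$ to $T_X$ and deleting the arc of $T_X$ entering $u$ gives a spanning arborescence in $X$ with root $u$. This contradicts the choice of $T_X$, so $r=s$.

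Let $v$ have the least depth among the vertices at which $X$ and $Y$ differ. Then $v\neq s$, so $T_Y$ has an arc $uv$. The path from $s$ to $u$ in $T_Y$ avoids $v$, and lies in $X$ by the choice of $v$. As $X$ is a selection, this path lies in $T_X$. Thus $u$ is not a descendant of $v$ in $T_X$, and replacing the arc of $T_X$ entering $v$ by $uv$ gives a spanning arborescence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arb}]
We may assume that $n\geq 2$, and that the list $(A_c)_{c\in C}$ has exactly $\lceil N+4\sqrt N\rceil$ entries. Let $p=\lceil\sqrt N\rceil\geq 2$. Call a vertex \emph{heavy} if it is the root of at least $p$ entries, and let $h$ be the number of heavy vertices. Then $h\leq 3\sqrt N$. Indeed, if $N\leq 9$ then $h\leq N\leq 3\sqrt N$, and otherwise $h\leq |C|/p\leq \sqrt N+5\leq 3\sqrt N$.

Call a vertex \emph{ordinary} if it has in-degree exactly two and is not heavy. Label the two arcs entering each ordinary vertex by $+$ and $-$. Let $E$ consist of the ordinary vertices, together with the arcs entering the other vertices. Then $|E|\leq n+h+b$, so that
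\[
|E|+p-1\leq N+3\sqrt N+\sqrt N\leq |C|.
\]

Each $x\in\{+,-\}^E$ determines a set of arcs $F(x)$. This contains the arc labelled $x_v$ entering each ordinary vertex $v$, and each arc $a\in E$ with $x_a=+$. Note that $F(x)$ determines $x$. Let $\cT$ be the set of those $x$ for which $F(x)$ is a rooted selection.

The family $\cT$ has gap at most $2\leq p$. To see this, let $x,y\in\cT$ satisfy $\dist(x,y)>2$, and apply Proposition~\ref{switch} to $F(x)$ and $F(y)$. The resulting rooted selection is $F(z)$ for some $z\in\cT$ which lies between $x$ and $y$ and satisfies $1\leq\dist(x,z)\leq 2$. In particular, $z\notin\{x,y\}$.

For each $c\in C$, define a partial sign vector $x^c$ as follows. For an arc $a\in E$, let $x^c_a=+$ if $a\in A_c$, and let $x^c_a=-$ otherwise. For an ordinary vertex $v$, let $x^c_v$ be the label of the arc of $A_c$ entering $v$, or $0$ if $v$ is the root of $A_c$. Then $x^c$ has at most one zero, and each completion $z$ of $x^c$ gives a selection $F(z)$ containing $A_c$. As no ordinary vertex is heavy, fewer than $p$ colours are zero at any element. Thus we have a $p$-system.

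By Theorem~\ref{main}, there is a rainbow $x\in\cT$. Each arc of $F(x)$ comes from its own element $e\in E$, and lies in $A_c$ for any colour $c$ which agrees with $x$ at $e$. Therefore $F(x)$ is rainbow, and so is any spanning arborescence that it contains.
\end{proof}

\section{Sharpness and an algorithm}\label{sec-sharp}

\begin{prop}
For all $n\geq p\geq 1$, the number $n+p-1$ in Theorem~\ref{gap} cannot be reduced.
\end{prop}

\begin{proof}
Let $E=\{1,\ldots,n\}$, and let $z^j$ have $+$ on the first $j$ elements and $-$ on the rest. The family $\cT=\{z^0,z^p,z^{p+1},\ldots,z^n\}$ has gap $p$. Take $p-1$ copies of $z^n$ and $n-1$ copies of $z^0$. A rainbow vector has at most $p-1$ plus signs and at most $n-1$ minus signs, and no member of $\cT$ has this property.
\end{proof}

It is also essential that there are only two signs. Consider the nine words
\[
(a,0,0),\quad (1,a,1),\quad (2,2,a),\qquad a\in\{0,1,2\}.
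\]
Any two are joined by a sequence of these words which changes one position at a time, and each position at most once. For the first two kinds of word, use $(a,0,0),(1,0,0),(1,0,1),(1,a',1)$ with repetitions deleted; the other cases are symmetric or trivial. This family contains the three constant words. However, each of its members repeats a letter, so none is rainbow with respect to the constant words.

Finally, we show that our proof is efficient.

\begin{prop}
Suppose we have an oracle which, given two members of $\cT$ at distance more than $p$, returns a third member between them. Then the rainbow member in Theorem~\ref{gap} can be found in time polynomial in $n+p$.
\end{prop}

\begin{proof}
The proof of Lemma~\ref{lem-find} finds a rainbow member or a rich class with at least two types in polynomial time. Indeed, we may start from any of the given vectors, and we need only $O(n)$ oracle calls and $O(n)$ bipartite matching computations. The family $\cT'$ in Section~\ref{sec-merge} inherits the oracle, and the injections in Lemma~\ref{lem-merge} are found by matching. It remains to bound the size of the recursion.

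We claim that a system with at most $n$ elements and at most $t\geq 1$ types needs at most $2n(t-1)+1$ applications of Lemma~\ref{lem-find}. This is clear if $n=0$ or if the first application gives a rainbow member. Otherwise, we find a rich class with $s\geq 2$ types. We then solve one system with at most $n-1$ elements and at most $s$ types, and one with at most $n$ elements and at most $t-s+1$ types. By induction, the total number of applications is at most
\[
1+\big(2(n-1)(s-1)+1\big)+\big(2n(t-s)+1\big)\leq 2n(t-1)+1.\qedhere
\]
\end{proof}

For a simple oriented matroid, Theorem~\ref{tope-graph} shows that the oracle needs only to test at most $n$ vectors for being a tope. For a rational hyperplane arrangement, each test is a linear program.

\end{document}
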